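\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Risk}{\mathcal R_n}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\st}{\operatorname{st}}

\title[Pointwise adaptation with an arbitrary design]{Pointwise adaptive regression with an arbitrary random design: optimal rates and constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adaptive estimation, degenerate design, exact constant, modulus of continuity, nonparametric regression}

\begin{document}

\begin{abstract}
We study the adaptive estimation of a regression function at a point when nothing is assumed about the law of the design. Ga\"iffas (2007a) found the adaptive rate for a regularly varying design density and a bounded range of smoothness. We construct an estimator that attains the optimal adaptive rate for every design law, in every dimension and for every H\"older smoothness $s>0$. Unless the design has an atom at the point, its risk is at most $2+o(1)$ times an explicit lower bound. The best constant valid for all designs is $1$ when $s<1$ and $2$ when $s\ge1$. For a regularly varying design, the procedure attains the exact asymptotic adaptive risk for all $s>0$ and all radii. For general designs, we prove that a bound on the radius cannot be dispensed with.
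\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
The data are independent pairs $(X_i,Y_i)$, $1\le i\le n$, with
\[
Y_i=f(X_i)+\xi_i .
\]
The $\xi_i$ are $\mathcal N(0,\sigma^2)$ variables independent of the design, and $\sigma$ is known. The $X_i$ have an unknown law $\mu$ on the closed unit ball of $\R^d$. This law need not have a density. The target is the value of $f$ at one point, which we take as the origin. For a fixed $p\ge1$, the risk of an estimator $\wt f_n$ over a class $\Sigma$ is
\[
\Risk(\wt f_n,\Sigma)=\sup_{f\in\Sigma}\big(\mathbb E_f|\wt f_n-f(0)|^p\big)^{1/p}.
\]

\subsection{Motivations}
Suppose that $d=1$ and that the design density varies regularly at $0$ with index $\beta>-1$. Ga\"iffas (2005) computed the minimax rate in this case. Ga\"iffas (2007a) then showed that a local polynomial estimator of degree $\kappa$ with a data-driven bandwidth converges at the rate $(\log n/n)^{s/(1+2s+\beta)}$, up to a slowly varying term, for $0<s\le\kappa+1$. He also showed that the logarithm is necessary.

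That theorem restricts the design and the smoothness, and it leaves the constant undetermined. The ideal statement would be that one estimator attains the exact adaptive risk for every design and every smoothness. We determine how much of this statement is true.
\begin{itemize}
\item At the level of rates it is true, with a non-asymptotic bound that is uniform in $\mu$, provided that a bound on the H\"older radius is known.
\item With the exact constant, it is true for $s<1$, and it is true for all $s>0$ when the design varies regularly. In the second case the radius may be unknown.
\item For $s\ge1$ and a general design, the lower bound cannot be attained. The worst possible loss is exactly a factor $2$.
\end{itemize}

\subsection{Organisation of the paper}
Section \ref{sec:proc} defines the estimator. Section \ref{sec:upper} bounds its risk conditionally on the design (theorem \ref{th:cond}), for an arbitrary design law (theorem \ref{th:any}) and under regular variation (theorem \ref{th:rv}). The matching lower bounds are in section \ref{sec:opt}. Section \ref{sec:disc} relates the results to earlier work, and section \ref{sec:proofs} contains the proofs. An appendix lists the facts on regular variation that we use.

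\section{The procedure}\label{sec:proc}

\subsection{Linear estimation}
We write $|\cdot|$ for Euclidean norms, $j$ for a multi-index of order $|j|$, and $\|g\|_n^2=\sum_i g(X_i)^2$.

\begin{definition}
For $0<s<\infty$ and $L>0$, the class $\Sigma(s,L)$ consists of the measurable functions on the unit ball of the form
\[
f(x)=f(0)+\sum_{1\le|j|<s}a_jx^j+R(x),\qquad |R(x)|\le\alpha|x|^s,\qquad \alpha+\sum|a_j|\le L.
\]
The class $\Sigma(\infty,L)$ consists of the constant functions.
\end{definition}

Allowing monomials of order $|j|\ge s$ would not change the class, since they can be moved into $R$. Hence $\Sigma(s,L)$ decreases with $s$. It is convex, symmetric and stable under the addition of constants, and its members satisfy $|f-f(0)|\le L$.

Let $\mathcal W=\{w\in\R^n:\sum w_i=1\}$. For $s\ge0$, with the convention $|0|^0=0$, put
\[
b_s(w)=\max\Big\{\sum_i|w_i||X_i|^s,\ \sup_{j\ne0}\Big|\sum_iw_iX_i^j\Big|\Big\},
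\]
and put $b_\infty=0$. Only the orders $|j|<s$ matter in the supremum. The seminorm $b_s$ is nonincreasing in $s$ and continuous in $s\in[0,\infty)$. For $f\in\Sigma(s,L)$ and $w\in\mathcal W$,
\begin{equation}\label{bias}
\Big|\sum_iw_if(X_i)-f(0)\Big|\le Lb_s(w),\quad\text{hence}\quad f(0)\le Lb_s(w)+|w|\,\|f\|_n .
\end{equation}
The best compromise between the bias and $z$ standard deviations is
\[
\wh\Omega_{s,L}(z)=\min_{w\in\mathcal W}\{Lb_s(w)+\sigma z|w|\}.
\]

\subsection{Adaptive selection}
The procedure has two parameters: a radius $M>0$ and a largest smoothness $s^*\in(0,\infty]$. The choice $s^*=\infty$ is allowed and sets no limit on the smoothness. We define
\[
\wh\eta=\wh\Omega_{s^*,M}(1),\qquad r_m=\wh\eta\exp(m^{3/4}),\qquad z_m=\sqrt{2p\log(r_m/\wh\eta)}=\sqrt{2p}\,m^{3/8}.
\]
Note that $\wh\eta\ge\sigma/\sqrt n$, with equality when $s^*=\infty$. Let $\bar m$ be the first $m\ge1$ with $r_m\ge2M+\sigma z_m/\sqrt n$. For $m=1,\dots,\bar m$ in turn, put
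\[
\theta_m(w)=\max_{l<m}\big(Mb_{s_l}(w)-r_l\big)_+,\qquad J_m(s,w)=Mb_s(w)+\sigma z_m|w|+\theta_m(w),
\]
where $\theta_1=0$. Let $s_m$ be the smallest $s\in[0,\infty)$ such that $J_m(s,w)\le r_m$ for some $w\in\mathcal W$. Let $w_m$ be the minimiser of the strictly convex function $J_m(s_m,\cdot)$ on $\mathcal W$, and put
\[
t_m=\sigma z_m|w_m|+\theta_m(w_m),\qquad I_m=\big[\langle w_m,Y\rangle-t_m,\ \langle w_m,Y\rangle+t_m\big].
\]
If there is no such $s$, put $s_m=\infty$ and $I_m=\R$.

\begin{definition}
Let $T_0$ be the mean of the $Y_i$, and let $T_m$ be the point of $I_m$ nearest to $T_{m-1}$. The estimator is $\wh f_n=T_{\bar m}$.
\end{definition}

Step $m$ secures the accuracy $r_m$ on as large a class as it can. The penalty $\theta_m$ prevents it from spoiling the accuracy already secured on smoother classes.

\section{Upper bounds}\label{sec:upper}

\subsection{Conditionally on the design}
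Put $\Risk^X(f)=\big(\mathbb E_f\{|\wh f_n-f(0)|^p\mid X_1,\dots,X_n\}\big)^{1/p}$.

\begin{theorem}\label{th:cond}
Let $0<s<\infty$. Let $r\ge e\wh\eta$ be a function of the design such that $\wh\Omega_{s,2M}\big(\sqrt{2p\log(r/\wh\eta)}\big)\le r$. Then, for every $n$ and every design,
\[
\sup_{f\in\Sigma(s,M)}\Risk^X(f)\le r\big(1+C(\log(r/\wh\eta))^{-1/3}\big),
\]
where $C=C(p)$. If $f$ is constant, then $\Risk^X(f)\le C\wh\eta$.
\end{theorem}

\subsection{Arbitrary design}
The deterministic rates are expressed through the modulus
\[
\Omega_{s,L}(t)=\sup\{f(0):f\in\Sigma(s,L),\ \|f\|_{L^2(\mu)}\le t\}.
\]
This function of $t$ is concave and lies between $t$ and $t+L$.

\begin{definition}
Let $\eta_n=\Omega_{s^*,M}(\sigma/\sqrt n)$ and
\[
\rho_n(s,L)=\min\Big\{r\ge e\eta_n:\ \Omega_{s,L}\Big(\sigma\sqrt{2p\log(r/\eta_n)/n}\Big)\le r\Big\}.
\]
When $s$ is fixed, we write $\rho_n=\rho_n(s,M)$ and $\ell_n=\log(\rho_n/\eta_n)$.
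\end{definition}

\begin{theorem}\label{th:any}
Let $0<s<\infty$ and $s\le s^*$.

\textup{(a)} For every $n$ and every law $\mu$,
\[
\Risk(\wh f_n,\Sigma(s,M))\le\big(2+C\ell_n^{-1/3}\big)\rho_n .
\]
The constant $C$ depends only on $p$, $d$, $M/\sigma$ and an upper bound for $s$ \textup(for $s^*$, if $s^*$ is finite\textup). Moreover, $\Risk(\wh f_n,\Sigma(s^*,M))\le C\eta_n$.

\textup{(b)} If $s<1$, $\rho_n\to0$ and $\ell_n\to\infty$, then
\[
\limsup_n\Risk(\wh f_n,\Sigma(s,M))/\rho_n\le1.
\]
\end{theorem}

\begin{remark}
Take $s^*=\infty$, so that $\eta_n=\sigma/\sqrt n$. If $\mu(\{0\})=0$, the functions $(Kt-M|x|^s)_+$ with $K$ large show that $\Omega_{s,M}(t)/t\to\infty$ as $t\to0$. Hence $\ell_n\to\infty$. If $0$ is in the support of $\mu$, then $\Omega_{s,M}(0)=0$, and $\rho_n\to0$ by lemma \ref{lem:mod}.
\end{remark}

\subsection{Regularly varying design}\label{sec:rv}
In this section $d=1$, and near $0$ the law $\mu$ has a density $\nu(|x|)$ with $\nu\in\RV(\beta)$, $\beta>-1$ (see the appendix). We put
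\[
D=\beta+1,\qquad V(h)=\mu([-h,h]),\qquad \Lambda(du)=\tfrac D2|u|^{D-1}du,
\]
and
\begin{equation}\label{cs}
c_s=\inf\big\{\|(|P(u)|-|u|^s)_+\|_{L^2(\Lambda)}:\ P\text{ polynomial},\ \deg P\le s,\ P(0)=1\big\}.
\end{equation}
The exact risk will be $\psi_n(s,L)=Lh_n^s$, where $h_n$ solves
\begin{equation}\label{hn}
c_sLh_n^s\sqrt{nV(h_n)}=\sigma\zeta_n,\qquad \zeta_n^2=\frac{pD}{2s+D}\log n .
\end{equation}

Ga\"iffas (2007a) also allows a general modulus $\omega\in\RV(s)$, positive and continuous on $(0,1]$. We let $\mathcal F(\omega,L)$ be the class of $f=f(0)+\sum_{1\le j<s}a_jx^j+R$ with $\sum|a_j|\le L$ and $|R(x)|\le\omega(|x|)$. His rate is $r_{n,\omega}=\omega(h_{n,\omega})$, where $h_{n,\omega}$ is the smallest solution of $\omega(h)\sqrt{nV(h)}=\sigma\sqrt{\log n}$.

\begin{theorem}\label{th:rv}
Take $s^*=\infty$. The following hold for every design as above and all $s,L>0$.

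\textup{(a)} If $M\to\infty$ and $\log M=o(\log n)$, for instance if $M=\log n$, then
\[
\limsup_n\Risk(\wh f_n,\Sigma(s,L))/\psi_n(s,L)\le1 .
\]

\textup{(b)} If $M=n$, then $\Risk(\wh f_n,\mathcal F(\omega,L))=O(r_{n,\omega})$ for every $\omega\in\RV(s)$.
\end{theorem}

\subsection{Examples}
Let $V(h)\sim Ah^D$. By symmetry and convexity, we may take $P$ even in \eqref{cs}. For $0<s<2$ this leaves $P=1$, so $c_s^2=2s^2/((s+D)(2s+D))$ and
\begin{equation}\label{ex}
\psi_n(s,L)\sim L^{D/(2s+D)}\Big(\frac{pD(s+D)\sigma^2}{2s^2A}\,\frac{\log n}n\Big)^{s/(2s+D)} .
\end{equation}
For $s=2$ the minimiser is $P=1-u^2$, and \eqref{ex} holds with $2L$ in place of $L$ on the right. The constant jumps because the smoother classes contain the functions $\pm Lx^2$.

For $s<1$ and any design with $\ell_n>1$, we have $\rho_n=Mh^s$, where
\[
nM^2\int(h^s-|x|^s)_+^2\,\mu(dx)=2p\sigma^2\log(Mh^s/\eta_n).
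\]
For example, if $\mu\{|x|\le h\}=\exp(-h^{-\gamma})$ near $0$ and $s^*=\infty$, then $\rho_n\sim M(\log n)^{-s/\gamma}$.

\section{Optimality}\label{sec:opt}

\subsection{Payment for adaptation}
The estimators in this section may depend on $\mu$. Apply Le Cam's two-point bound to $0$ and to a function attaining $\Omega_{s^*,M}(\sigma/\sqrt n)$. The Kullback divergence is $1/2$, so the minimax risk over $\Sigma(s^*,M)$ is at least a constant times $\eta_n$. Thus $\wh f_n$ is rate-minimax on the smoothest class. It is also rate-minimax on $\Sigma(s,M)$ when $\ell_n$ is bounded. The next result covers the remaining case.

\begin{theorem}\label{th:low}
Let $\mu$ be arbitrary and suppose that $\ell_n\to\infty$. If $\Risk(\wt f_n,\{0\})\le\eta_n(\rho_n/\eta_n)^{o(1)}$, then
\[
\liminf_n\Risk(\wt f_n,\Sigma(s,M))/\rho_n\ge1.
\]
\end{theorem}

The hypothesis holds for every estimator that is rate-minimax on $\Sigma(s^*,M)$. For a general design, the payment for adaptation is therefore $\ell_n$, which takes the place of $\log n$.

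\subsection{The exact constant}
\begin{theorem}\label{th:lowrv}
Let the design be as in section \ref{sec:rv} and let $L>0$. Suppose that $\Risk(\wt f_n,\Sigma(s',L))\le n^{-s'/(2s'+D)+o(1)}$ for every $s'>0$. Then, for every $s>0$,
\[
\liminf_n\Risk(\wt f_n,\Sigma(s,L))/\psi_n(s,L)\ge1.
\]
\end{theorem}

In particular, the ratio in theorem \ref{th:rv}(a) tends to $1$.

\subsection{The factor $2$ and the radius}
\begin{theorem}\label{th:two}
Let $d=1$, $s^*=\infty$ and $s\ge1$. There is a design density, with $0$ in its support, that has the following property. If $M>0$ and
\begin{equation}\label{adapt}
\limsup_n\sup_{s<s'\le s+1}\Risk(\wt f_n,\Sigma(s',M))/\rho_n(s',M)<\infty,
\end{equation}
then $\limsup_n\Risk(\wt f_n,\Sigma(s,M))/\rho_n(s,M)\ge2$. When $s>1$, we have more generally, for every $L>0$,
\[
\limsup_n\Risk(\wt f_n,\Sigma(s,L))/\rho_n(s,L)\ge1+M/L .
\]
\end{theorem}

The estimator $\wh f_n$ satisfies \eqref{adapt}, so the constant $2$ in theorem \ref{th:any} is optimal for every $s\ge1$. The design does not depend on $M$. Letting $M\to\infty$, we see that for this design no estimator attains the rates $\rho_n$ for all radii, locally uniformly in the smoothness.

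\section{Discussion}\label{sec:disc}

\subsection{On the procedure}
\begin{itemize}
\item The estimator uses no information on $\mu$. Each step is a convex program combined with a bisection in $s$. For fixed $M$ there are $O((\log n)^{4/3})$ steps.
\item The weights are optimised directly and need not be confined to a window. This matters for irregular designs: for the design of theorem \ref{th:two}, the optimal risk is governed by observations at two very different distances from $0$.
\item As in Ga\"iffas (2007a), the classes constrain $f$ through polynomial approximation at one point. Theorem \ref{th:two} uses this feature, and we make no claim about global H\"older balls. Our classes are defined on a fixed neighbourhood, whereas his may shrink with $n$. For a general modulus $\omega$ we obtain the rate but not the constant.
\end{itemize}

\subsection{Comparison with previous results}
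\begin{itemize}
\item For irregular designs and smoothness at most one, see Guerre (2000), Kpotufe and Garg (2013) and Schmidt-Hieber and Zamolodtchikov (2024). Bertin and Klutchnikoff (2026) treat density estimation on singular domains. They obtain adaptive rates for all $s>0$ under a volume growth condition and a Bernstein--Markov condition, and minimax rates for two domains outside this setting. Theorem \ref{th:any} needs no condition of this kind.
\item Exact adaptive constants are known in the white noise model; see Lepski and Spokoiny (1997), Tsybakov (1998) and Klemel\"a and Tsybakov (2001). The threshold $\sqrt{2p\log(\text{ratio of rates})}$ and the link with optimal recovery come from these papers. Ga\"iffas (2007b) gives exact constants in sup norm for known smoothness and a positive design density. We know of no earlier exact constant for pointwise adaptation with a degenerate design.
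\item Cai and Low (2005) describe adaptation over convex classes in white noise, up to constants, by a between-class modulus. The order of the bound in theorem \ref{th:cond} is the one given by their theory, and the proof of theorem \ref{th:two} amounts to computing such a modulus. What we add is the passage to an unknown and arbitrary $\mu$, the sharp constants, and the obstruction for an unknown radius.
\item Optimal weights for classes of this type go back to Sacks and Ylvisaker (1978). The duality in lemma \ref{lem:mod} is that of Donoho (1994). The successive projections are a variant of the rules of Lepski (1990) and Goldenshluger and Nemirovski (1997). Lemma \ref{lem:two} is a form of the constrained risk inequality of Brown and Low (1996).
\end{itemize}

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. When we work on an event, the $o(1)$ terms are deterministic and uniform on that event. We write $\st(a,b)=\operatorname{sign}(a)(|a|-b)_+$.

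\subsection{Preparatory results and proof of theorem \ref{th:cond}}

\begin{lemma}\label{lem:chain}
Let $m\le\bar m$ and $0<s<\infty$.

\textup{(i)} We have $s_1\ge\dots\ge s_{\bar m}=0$. If $\wh\Omega_{s,2M}(z_m)\le r_m$, then $s_m\le s$.

\textup{(ii)} Suppose that $s_m\le s$ and that $f-g\in\Sigma(s,M)$, where $g(0)=0$, $\|g\|_n\le\sigma\tau$ and $0\le\tau\le z_m/2$. Then, with $C=C(p)$,
\[
\Risk^X(f)\le r_m\Big(1+\frac{\tau+C}{z_m}\Big)+C\wh\eta\,e^{\tau z_{\bar m}} .
\]
If $f$ is constant, then $\Risk^X(f)\le C\wh\eta$.

\textup{(iii)} Let $m\to\infty$, $l\le m$ and $0<s_l<\infty$. If $g\in\Sigma(s_l,M)$, $g(0)\ge c\,r_m$ and $\|g\|_n\le(1+o(1))\sigma z_m$, then $g(0)\le(1+o(1))r_l$.
\end{lemma}

\begin{proof}
(i) If $s_m<\infty$, then $Mb_{s_m}(w_m)\le r_m$, so $\theta_{m+1}(w_m)=\theta_m(w_m)$. Since $r_m/z_m$ increases, $J_{m+1}(s_m,w_m)\le r_mz_{m+1}/z_m\le r_{m+1}$. Hence $s_{m+1}\le s_m$. The uniform weights have $b_0\le1$, so they satisfy $J_{\bar m}(0,w)\le r_{\bar m}$. Finally, if $s_m>s$, then $s_l>s$ for all $l<m$, so $\theta_m\le Mb_s$. This gives $r_m<\min_wJ_m(s,w)\le\wh\Omega_{s,2M}(z_m)$.

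(ii) Projection on an interval gives
\[
|T_l-f(0)|\le\max\{|T_{l-1}-f(0)|,\operatorname{dist}(f(0),I_l)\}.
\]
For $l\ge m$, \eqref{bias} yields
\[
|\langle w_l,Y\rangle-f(0)|\le Mb_{s_m}(w_l)+\sigma|w_l|(\tau+|\gamma_l|),
\]
where $\gamma_l$ is standard Gaussian given the design. We also have $\sigma|w_l|\le r_l/z_l$. Since $T_m\in I_m$ and $Mb_{s_m}(w_m)+t_m\le r_m$,
\[
|T_m-f(0)|\le r_m+(r_m/z_m)(\tau+|\gamma_m|).
\]
For $l>m$ we have $Mb_{s_m}(w_l)\le r_m+\theta_l(w_l)$, so
\[
\operatorname{dist}(f(0),I_l)\le r_m+\Delta_l,\qquad \Delta_l=(r_l/z_l)(|\gamma_l|+\tau-z_l)_+ .
\]
For $z>0$ we have $\mathbb E(|\gamma_l|-z)_+^p\le Cz^{-p-1}e^{-z^2/2}$. As $r_l^pe^{-z_l^2/2}=\wh\eta^{\,p}$, the conditional expectation of $\sum_{l>m}\Delta_l^p$ is at most
\[
C\wh\eta^{\,p}e^{\tau z_{\bar m}}\sum_{l\ge1}z_l^{-2p-1}\le C\wh\eta^{\,p}e^{\tau z_{\bar m}}\sum_{l\ge1}l^{-9/8}.
\]
This proves the first bound. If $f$ is constant, no linear estimator has a bias. Then $|\wh f_n-f(0)|\le|T_0-f(0)|+\max_l\Delta_l$ with $\tau=0$, and the second bound follows.

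(iii) By \eqref{bias} with $w=w_l$, we have $g(0)\le r_l\max\{1,\|g\|_n/(\sigma z_l)\}$. This first gives $r_m/r_l\le Cz_m$, hence $z_m^2-z_l^2=O(\log z_m)$. So $z_l\sim z_m$, and the same inequality gives the claim.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:cond}]
Put $y=\log(r/\wh\eta)\ge1$, and let $m$ be the first index with $r_m\ge r$. Since $m^{3/4}-(m-1)^{3/4}\le m^{-1/4}$ and $m^{3/4}\ge y$, we have $r_m\le r\exp(y^{-1/3})$. Both $\wh\Omega_{s,2M}(z)/z$ and $\sqrt ye^{-y}$ are nonincreasing, so $\wh\Omega_{s,2M}(z_m)\le r_m$. By lemma \ref{lem:chain}(i), $s_{m\wedge\bar m}\le s$. Part (ii) with $\tau=0$, and the monotonicity of $r_m/z_m$, give $\Risk^X(f)\le r_m(1+C/z_m)+C\wh\eta$. We conclude using $z_m\ge\sqrt y$ and $\wh\eta=re^{-y}$.
\end{proof}

\subsection{Preparatory results and proof of theorem \ref{th:any}}
We use the following consequence of Bernstein's inequality: for i.i.d.\ bounded variables $Z_i$ and $q\ge1$,
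\begin{equation}\label{bern}
\Big\|\sum_i(Z_i-\mathbb EZ_i)\Big\|_q\le C_q\big(\sqrt n\,\|Z_1\|_2+\|Z_1\|_\infty\big).
\end{equation}

\begin{lemma}\label{lem:mod}
Let $s<\infty$ and $\Omega=\Omega_{s,L}$.

\textup{(i)} The supremum $\Omega(t)$ is attained at a function $g$ with $\|g\|_{L^2(\mu)}=t$ and $\sup|g|\le t+2L$. Moreover $\Omega(t)\to\Omega(0)$ as $t\to0$, and this also holds when $\mu$ is any nonzero finite measure.

\textup{(ii)} For $z\ge1$, $t=\sigma z/\sqrt n$ and $q\ge1$,
\[
\big\|(\wh\Omega_{s,L}(z)/\Omega(t)-1)_+\big\|_q\le C(z^{-1}+n^{-1/2}),
\]
where $C$ depends only on $q$, $d$, $L/\sigma$ and an upper bound for $s$.
\end{lemma}

\begin{proof}
(i) Take a sequence in $\Sigma(s,L)$ that is bounded in $L^2(\mu)$. Along a subsequence, the numbers $f(0)$, $a_j$ and $\alpha$ converge, and the remainders converge weakly in $L^2(\mu)$. After a change on a null set, the limit lies in $\Sigma(s,L)$, and its norm is at most the lower limit of the norms. This gives attainment and continuity at $0$. If the norm of the maximiser were less than $t$, we could add a positive constant to it. Finally, $|g|\le t$ at some point and $g$ oscillates by at most $2L$.

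(ii) Let $\lambda$ be a supergradient of $\Omega$ at $t$. Adding constants shows that $\lambda\ge1$. The function $g$ maximises $f(0)-\lambda\|f\|_{L^2(\mu)}$ over $\Sigma(s,L)$. Put $K=\lambda g/t$, which has norm $\lambda$ in $L^2(\mu)$. Differentiating along segments issued from $g$, we get
\[
f(0)-\int Kf\,d\mu\le\Omega(t)-\lambda t\qquad\text{for all }f\in\Sigma(s,L).
\]
Take for $f$ the constants, then $\pm Lx^j$, then $-L\operatorname{sign}(K)|x|^s$. This gives $\int K\,d\mu=1$ and
\begin{equation}\label{dual}
L\max\Big\{\int|K||x|^sd\mu,\ \max_{1\le|j|<s}\Big|\int Kx^jd\mu\Big|\Big\}+\lambda t\le\Omega(t).
\end{equation}
Put $u_i=K(X_i)/n$ and $w_i=u_i+(1-\sum_lu_l)/n$. Then $w\in\mathcal W$, so
\[
\wh\Omega_{s,L}(z)\le Lb_s(u)+\sigma z|u|+(L+t)\Big|1-\sum_iu_i\Big| .
\]
Let $\delta=z^{-1}+n^{-1/2}\le2$. By (i), $\sup|K|\le C\delta\lambda\sqrt n$. By \eqref{bern}, each of the finitely many averages in $b_s(u)$, and also $\sum u_i$, is within $C\lambda/\sqrt n$ of its mean in $L^q$. Moreover $(L+t)\lambda/\sqrt n\le C\delta\lambda t$. Next,
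\[
\sigma z|u|=\lambda t\Big(\sum_iK(X_i)^2/(n\lambda^2)\Big)^{1/2},
\]
and by \eqref{bern} the bracket is within $C\delta$ of $1$ in $L^q$. The claim follows from \eqref{dual} and $\lambda t\le\Omega(t)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:any}\textup{(a)}]
We drop the index $n$ and put $z=\sqrt{2p\ell}$. If $\ell>1$, then
\begin{equation}\label{fixed}
\rho=\Omega_{s,M}(\sigma z/\sqrt n)\le M+\sigma z/\sqrt n .
\end{equation}
Since $\eta\ge\sigma/\sqrt n$, it follows that $\ell\le C\log(en)$. Define
\[
U=\max\{1,\wh\Omega_{s,M}(z)/\rho\},\qquad W=\max\{\wh\eta/\eta,\ \eta/\wh\eta\}.
\]
Lemma \ref{lem:mod} gives $\|U-1\|_q\le C_q\ell^{-1/2}$.

We also have $\|W\|_q\le C_q$. Indeed, $W=1$ if $s^*=\infty$. Otherwise, lemma \ref{lem:mod} with $z=1$ bounds the moments of $\wh\eta/\eta$. If $g$ attains $\eta=\Omega_{s^*,M}(\sigma/\sqrt n)$, then \eqref{bias} gives $\eta/\wh\eta\le\max\{1,\|g\|_n/\sigma\}$, whose moments are bounded by \eqref{bern}.

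Put $y=\log(2UW)/\ell$, $v_0=2U(1+y)$ and $v=v_0+We^{1-\ell}$. Then $r=\rho v$ satisfies $r\ge e\wh\eta$ and
\[
\wh\Omega_{s,2M}\big(\sqrt{2p\log(r/\wh\eta)}\big)\le2U\rho\sqrt{1+\log(vW)/\ell}\le r .
\]
To check the last inequality, note that $\log(v_0W)/\ell\le2y$. So it holds with $v_0$ in place of $v$, and it persists when $v$ increases.

Furthermore, $\ell\le\log(r/\wh\eta)+\log W\le(1+\log W)\log(r/\wh\eta)$. Theorem \ref{th:cond} now gives, for all $f\in\Sigma(s,M)$,
\begin{equation}\label{Z}
\Risk^X(f)\le\rho Z,\qquad Z=v\big(1+C(1+\log W)\ell^{-1/3}\big).
\end{equation}
By H\"older's inequality, $\|Z-2\|_q\le C_q\ell^{-1/3}$ for every $q$. The case $q=p$ is the first claim.

If $s^*<\infty$, concavity gives $\Omega_{s^*,M}(\sigma z/\sqrt n)\le z\eta$ for all $z\ge1$, so $\rho_n(s^*,M)\le C\eta$. This proves the second claim. If $s^*=\infty$, the second claim is contained in theorem \ref{th:cond}.
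\end{proof}

\begin{proof}[Proof of theorem \ref{th:any}\textup{(b)}]
Fix $0<\eps<1/2$. We work on the event $\{U\le1+\eps,\ W\le\ell\}$, whose probability tends to $1$. By \eqref{Z} and the Cauchy--Schwarz inequality, its complement contributes $o(\rho)$ to the risk.

Let $m$ be the first index with $r_m\ge(1+3\eps)\rho$. Then $m\le\bar m$, $r_m\sim(1+3\eps)\rho$, $z_m\sim z$ and $\wh\eta=o(\rho)$. By lemma \ref{lem:chain}(ii), it is enough to show that $s_m\le s$ for large $n$. Suppose that $s_m>s$.

For $a>0$ put $g_a(x)=M(h^a-|x|^a)_+\in\Sigma(a,M)$, where $h$ is chosen so that $\|g_s\|_n=\sigma z_m$. Let $w\in\mathcal W$ be proportional to $(g_s(X_i))_i$. Then $\sigma z_m|w|=\sum w_ig_s(X_i)$. Using \eqref{bias}, we get
\[
Mb_s(w)+\sigma z_m|w|=Mh^s=g_s(0)\le\wh\Omega_{s,M}(z_m)\le(1+\eps+o(1))\rho .
\]
In particular $h\to0$.

Let $l<m$ be such that $Mb_{s_l}(w)>\eps\rho$. Since $s_l>s$ and $b_{s_l}(w)\le h^{s_l\wedge1}$, this forces $s_l\to s$; here we use $s<1$. Bernoulli's inequality gives $0\le g_{s_l}\le(s_l/s)g_s$. Lemma \ref{lem:chain}(iii) then yields
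\[
Mb_{s_l}(w)\le g_{s_l}(0)\le(1+o(1))r_l .
\]
Hence $\theta_m(w)\le\eps\rho$ for large $n$. So $J_m(s,w)\le(1+2\eps+o(1))\rho<r_m$, which contradicts $s_m>s$.
\end{proof}

\subsection{Preparatory results and proof of theorem \ref{th:rv}}
Let $k$ be the integer part of $s$. We say that a function $K$ reproduces degree $k$ if $\int Ku^j\,d\Lambda=\mathbf 1_{j=0}$ for $0\le j\le k$.

\begin{lemma}\label{lem:limit}
The infimum \eqref{cs} is positive and is attained at a polynomial $P$. Let $0<\eps<1$. The function $G=\st((1-\eps)P(u),|u|^s)$ has compact support, and $\|G\|_{L^2(\Lambda)}\le c_s$. There is a bounded, compactly supported $K$ that reproduces degree $k$ and satisfies
\[
\int|K||u|^sd\Lambda+c_s\|K\|_{L^2(\Lambda)}\le1+\eps .
\]
\end{lemma}

\begin{proof}
For $A\ge1$, restrict the norm in \eqref{cs} to $[-A,A]$. This problem is coercive, so it has a minimum $c^A\in(0,c_s]$ at some $P_A$. The $P_A$ are bounded in $L^2([-1,1],\Lambda)$. By Fatou's lemma, any limit point $P$ as $A\to\infty$ attains $c_s$, and $c^A\uparrow c_s$.

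If $s$ is an integer, the coefficient of $u^s$ in $P$ is at most $1$ in absolute value, since $c_s<\infty$. So $G$ has compact support for every $s$. Also $|G|\le(|P|-|u|^s)_+$.

Put $H=\st(P_A,|u|^s)\mathbf 1_{[-A,A]}$. The first order conditions read $\int Hu^jd\Lambda=0$ for $1\le j\le k$. Therefore
\[
\int H\,d\Lambda=\int HP_A\,d\Lambda=(c^A)^2+\int|H||u|^sd\Lambda .
\]
So $K=H/\int H\,d\Lambda$ reproduces degree $k$ and satisfies $\int|K||u|^sd\Lambda+c^A\|K\|_{L^2(\Lambda)}=1$. It remains to take $A$ large.
\end{proof}

Let $h\to0$ with $nV(h)\ge n^c$. By \eqref{scheffe} and Bernstein's inequality, for any finite family of bounded, compactly supported functions $\varphi$, we have
\begin{equation}\label{lln}
\frac1{nV(h)}\sum_i\varphi(X_i/h)=\int\varphi\,d\Lambda+o(1)
\end{equation}
outside an event of probability $O(\exp(-n^{c/2}))$. In theorem \ref{th:rv} we have $z_{\bar m}=O(\sqrt{\log n})$ and $r_{\bar m}=O(M)$. Lemma \ref{lem:chain}(ii) with $m=\bar m$ therefore shows that this event contributes a negligible amount to the risk. We work on its complement.

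Let $K$ be bounded, compactly supported and reproduce some degree $k'$. By \eqref{lln}, the normalised Gram matrix of $1,u,\dots,u^{k'}$ on $[-1,1]$ has an invertible limit. So there is a polynomial $Q_n\to0$ of degree at most $k'$ such that the weights
\begin{equation}\label{weights}
w_i=\frac{(K+Q_n\mathbf 1_{[-1,1]})(X_i/h)}{nV(h)}
\end{equation}
satisfy $\sum_iw_iX_i^j=\mathbf 1_{j=0}$ for $0\le j\le k'$.

\begin{proof}[Proof of theorem \ref{th:rv}\textup{(a)}]
Write $h=h_n$ and $\psi=Lh^s$. By \eqref{hn} and \eqref{scheffe},
\[
h=n^{-1/(2s+D)+o(1)},\qquad 2p\log(\psi/\wh\eta)\sim\zeta_n^2 .
\]
Define $s^\circ$ by $Mh^{s^\circ}=\psi$. Then $s^\circ>s$ for large $n$, and $s^\circ\to s$. Fix $0<\eps<1$ and let $m$ be the first index with $r_m\ge(1+5\eps)\psi$. Then $m\le\bar m$, $r_m\sim(1+5\eps)\psi$ and $z_m\sim\zeta_n$. We shall use the following consequence of the inequality of means:
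\begin{equation}\label{amgm}
|u|^s-|u|^{s'}\le(1-s/s')\mathbf 1_{|u|\le1}\qquad(s'\ge s).
\end{equation}

\emph{Step 1: a set of weights.} Take $P,G,K$ from lemma \ref{lem:limit}, with $K$ supported in $[-A,A]$ and $A\ge1$. Put $b=\int|K||u|^sd\Lambda$, and let $w$ be given by \eqref{weights} with $k'=k$. By \eqref{lln} and \eqref{hn},
\[
\sigma z_m|w|=(c_s\|K\|_{L^2(\Lambda)}+o(1))\psi .
\]
For $s'\ge s^\circ$, put $s''=s'\wedge(k+1)$. Since the moments of $w$ of orders $1$ to $k$ vanish,
\begin{equation}\label{comp}
Mb_{s'}(w)\le M\sum_i|w_i||X_i|^{s''}\le A^{s''-s}h^{s''-s^\circ}(b+o(1))\psi .
\end{equation}
In particular, $Mb_{s^\circ}(w)+\sigma z_m|w|\le(1+\eps+o(1))\psi$.

\emph{Step 2: $s_m\le s^\circ$ for large $n$.} Suppose not, so that $s_l>s^\circ$ for all $l\le m$. Let $l<m$ be such that $Mb_{s_l}(w)>\eps\psi$. By \eqref{comp}, $s_l\to s$, the number $\lambda=h^{s_l-s^\circ}$ lies in $[c,1]$, and $Mb_{s_l}(w)\le(\lambda b+o(1))\psi$. Consider
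\[
g(x)=(1-\eps)\lambda\psi\,\st\big((1-\eps)P(x/h),|x/h|^{s_l}\big).
\]
This is a polynomial with bounded coefficients, plus a remainder bounded by $(1-\eps)M|x|^{s_l}$. Since $M\to\infty$, we have $g\in\Sigma(s_l,M)$. By \eqref{amgm},
\[
|g(x)|\le\psi\big(|G(x/h)|+o(1)\mathbf 1_{|x|\le h}\big).
\]
So $\|g\|_n\le(1+o(1))\sigma z_m$, by \eqref{lln} and \eqref{hn}. Lemma \ref{lem:chain}(iii) gives $(1-\eps)^2\lambda\psi\le(1+o(1))r_l$. As $b\le1+\eps$, we obtain
\[
Mb_{s_l}(w)-r_l\le(3\eps+o(1))\psi .
\]
Hence $\theta_m(w)\le(3\eps+o(1))\psi$ and $J_m(s^\circ,w)\le(1+4\eps+o(1))\psi<r_m$. This is a contradiction.

\emph{Step 3: conclusion.} Let $f\in\Sigma(s,L)$ have remainder $R$ and constant $\alpha$. Put $g=\st(R,\alpha ML^{-1}|x|^{s^\circ})$. Then $f-g\in\Sigma(s^\circ,M)$, and \eqref{amgm} gives $|g|\le(1-s/s^\circ)\psi\mathbf 1_{|x|\le h}$. So $\|g\|_n=o(\sigma z_m)$. Lemma \ref{lem:chain}(ii) yields
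\[
\Risk^X(f)\le(1+5\eps+o(1))\psi+n^{-1/2+o(1)} .
\]
The last term is $o(\psi)$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:rv}\textup{(b)}]
Take $h=\eps h_{n,\omega}$ with $\eps$ small and fixed, so that $\omega(h)\asymp r_{n,\omega}$. Define $s^\circ$ by $Mh^{s^\circ}=4\omega(h)$. Since $M=n$, we have $s^\circ\to3s+D$.

Let $f\in\mathcal F(\omega,L)$ and put $g=\st(R,M|x|^{s^\circ}/2)$. For large $n$, we have $f-g\in\Sigma(s^\circ,M)$, and \eqref{potter} gives $|g|\le2\omega(h)\mathbf 1_{|x|\le h}$. So $\|g\|_n\le\sigma\tau$ with $\tau=3\eps^{s+D/2}\sqrt{\log n}$.

Use \eqref{weights} with a polynomial $K$ on $[-1,1]$ that reproduces a degree larger than $3s+D$. This gives $\wh\Omega_{s^\circ,2M}(z_{\bar m})\le C_1\omega(h)$, with $C_1$ independent of $n$. Let $m$ be the first index with $r_m\ge C_1\omega(h)$. Then $z_m\sim\zeta_n$, and $s_m\le s^\circ$ by lemma \ref{lem:chain}(i). For $\eps$ small enough, $\tau\le z_m/2$ and $\wh\eta e^{\tau z_{\bar m}}=o(r_{n,\omega})$. Lemma \ref{lem:chain}(ii) concludes the proof.
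\end{proof}

\subsection{Proofs of the lower bounds}

\begin{lemma}\label{lem:two}
Let $f_0,f_1$ depend on $n$, with $g=f_1-f_0$ uniformly bounded. Put $\Delta=|g(0)|>0$ and $v=n\|g\|^2_{L^2(\mu)}/\sigma^2$. Suppose that $\Risk(\wt f_n,\{f_0\})\le\Delta e^{-y}$, where $y\to\infty$ and $\limsup v/(2py)<1$. Then $\liminf\Risk(\wt f_n,\{f_1\})/\Delta\ge1$.
\end{lemma}

\begin{proof}
Choose $a$ with $\limsup v/(2py)<a<1$. Under $f_1$, the log-likelihood ratio
\[
T=\sigma^{-2}\sum_i\big(g(X_i)^2/2+g(X_i)\xi_i\big)
\]
has mean $v/2$ and variance at most $Cv$. Hence $\mathbb P_{f_1}\{T>apy\}\to0$. For $\delta>0$, let $E=\{|\wt f_n-f_0(0)|>\delta\Delta\}$. Markov's inequality gives $\mathbb P_{f_0}(E)\le\delta^{-p}e^{-py}$, so
\[
\mathbb P_{f_1}(E)\le e^{apy}\mathbb P_{f_0}(E)+\mathbb P_{f_1}\{T>apy\}\to0 .
\]
Outside $E$, the error at $f_1$ is at least $(1-\delta)\Delta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:low}]
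Let $g$ attain the modulus in \eqref{fixed}, so that $g(0)=\rho_n$. It is uniformly bounded, by lemma \ref{lem:mod} and $\ell_n\le C\log(en)$. For $0<a<1$, apply lemma \ref{lem:two} with $f_0=0$ and $f_1=ag$. Here $\Delta=a\rho_n$, $v=2pa^2\ell_n$ and $y\sim\ell_n$. Then let $a\to1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:lowrv}]
Take $G$ from lemma \ref{lem:limit} and put $g(x)=(1-\eps)\psi_nG(x/h_n)$. This is a polynomial plus a remainder bounded by $(1-\eps)L|x|^s$. The coefficients of orders $1\le j<s$ tend to $0$. Let $q$ be the coefficient of $x^s$ if $s$ is an integer, and $q=0$ otherwise. Then $|q|\le L$.

Put $f_0=-qx^s$ and $f_1=f_0+g$. Then $f_1\in\Sigma(s,L)$ for large $n$, and $f_0\in\Sigma(s',L)$ for every $s'>0$. The hypothesis, with $s'\to\infty$, gives $\Risk(\wt f_n,\{f_0\})\le n^{-1/2+o(1)}$. Lemma \ref{lem:two} applies with $\Delta=(1-\eps)^2\psi_n$ and $y\sim\zeta_n^2/(2p)$, since $v\le(1-\eps+o(1))^2\zeta_n^2$ by \eqref{scheffe} and \eqref{hn}. Let $\eps\to0$.
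\end{proof}

\begin{proof}[Proof of theorem \ref{th:two}]
Suppose first that $s>1$.

\emph{Step 1: the design.} We construct intervals $A_k=[a_k,a_k+\delta_k]$ and integers $n_k$ by induction, starting from $A_0=[1/4,1/2]$ and $n_0=1$. At stage $k\ge1$, let $S=A_0\cup\dots\cup A_{k-1}$ and $b=\min S$. For a polynomial $P=\sum_{1\le j<s}p_jx^j$, put
\[
N(P)=\sup_{x\in S}|P(x)|/x^s+\sum|p_j|,\qquad \kappa=\max\{p_1:N(P)\le1\}\in(0,1].
\]
Let $s^{(k)}=s+1/(k\log(1/b))\in(s,s+1]$. Choose $a=a_k>0$ so small that
\[
3a\le b^s/k,\qquad a+a^{s-1}\le\kappa/k,\qquad a^{s^{(k)}-s}\le k^{-2}.
\]
Put $\delta_k=a^s/(k\kappa)\le a$ and $B=\kappa a$. Note that $a^2+a^s\le B/k$.

Let $\mu_k$ spread the mass $2^{-j-1}/n_{j-1}$ uniformly on $A_j$ for each $j\le k$, with $n_{-1}=1$. Denote its modulus by $\Omega^k$. By lemma \ref{lem:mod}(i), we can choose $n_k>n_{k-1}$ such that $n_k^{-1/4}\le B/k$ and
\begin{equation}\label{nk}
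\Omega^k_{s',1}(n_k^{-1/4})\le\Omega^k_{s',1}(0)+B/k\qquad\text{for }s'\in\{1,s,s^{(k)}\}.
\end{equation}
Finally, let $\mu$ be the limit of the $\mu_k$, with the missing mass spread uniformly on $A_0$. When $n=n_k$, all the $X_i$ lie in $S\cup A_k$ with probability at least $1-2^{-k}$. In what follows, $k\to\infty$.

\emph{Step 2: the rates.} Let $f\in\Sigma(s,1)$ vanish almost everywhere on $S\cup A_k$. Its polynomial part $p_0+P$, where $P(0)=0$, satisfies $|p_0+P|\le\alpha x^s$ on this set. Evaluating at $a$ gives
\begin{equation}\label{p0}
|p_0|\le a^s+a|p_1|+a^2 .
\end{equation}
Hence $|p_0|\le3a\le x^s/k$ on $S$. So $N(P)\le1+1/k$ and $|p_1|\le(1+1/k)\kappa$. By \eqref{p0}, $\Omega^k_{s,1}(0)\le(1+o(1))B$.

If moreover $f\in\Sigma(s^{(k)},1)$, its polynomial part for this class is bounded by $(2a)^{s^{(k)}}$ on $A_k$. The mean value theorem gives
\[
|p_1|\le Ca^{s^{(k)}}/\delta_k+Ca\le C\kappa/k .
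\]
As \eqref{p0} still holds, $\Omega^k_{s^{(k)},1}(0)=o(B)$.

We have $\mu\ge\mu_k$ and $\Omega_{s',L}(Lt)=L\Omega_{s',1}(t)$. Also $\sqrt{\log n/n}=o(n^{-1/4})$. So \eqref{nk} gives
\begin{equation}\label{rates}
\rho_{n_k}(s,L)\le(1+o(1))LB,\qquad \rho_{n_k}(s^{(k)},M)=o(B).
\end{equation}

\emph{Step 3: two functions.} Let $P$ attain $\kappa$, put $\alpha=\sup_S|P|/x^s$, and let $Q=P(a)-P$. Then $Q(0)\sim B$, and
\[
|Q|\le(\alpha+1/k)x^s\ \text{ on }S,\qquad |Q|\le\delta_k(\kappa+Ca)\le Cx^s/k\ \text{ on }A_k .
\]
Fix $0<\gamma<1$. Let $f_0=0$ on $S$ and $f_0=-\gamma MQ$ elsewhere. Let $f_1=f_0$ on $S\cup A_k$ and $f_1=\gamma LQ$ elsewhere.

We have $\sum|p_j|\le1-\alpha$, and $x^s\le e^{1/k}x^{s^{(k)}}$ on $S$. The bounds on $Q$ therefore show that $f_0\in\Sigma(s^{(k)},M)$ and $f_1\in\Sigma(s,L)$ for large $k$. Moreover,
\[
f_1(0)-f_0(0)\sim\gamma(L+M)B .
\]
For $n=n_k$, the laws of the data under $f_0$ and $f_1$ are within $2^{-k}$ in total variation. By \eqref{adapt} and \eqref{rates}, $(\wt f_n-f_0(0))/B\to0$ in probability under $f_0$, hence also under $f_1$. So the risk at $f_1$ is at least $(\gamma-o(1))(L+M)B$. We compare with \eqref{rates} and let $\gamma\to1$.

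\emph{The case $s=1$.} Use the design built for $s=3/2$, for which $\kappa\le b^{1/2}\to0$. Since $\Omega^k_{1,1}(0)\le a$, step 2 gives $\rho_{n_k}(1,M)\le(1+o(1))Ma$ and $\rho_{n_k}(3/2,M)=o(a)$. Take
\[
f_0=-Mx\in\Sigma(3/2,M),\qquad f_1=-M\max(x,2a-x)\in\Sigma(1,M).
\]
These functions agree on $[a,1]$ and differ by $2Ma$ at $0$. We conclude as in step 3.
\end{proof}

\appendix
\section{Facts on regular variation}

A positive continuous function $\nu$ belongs to $\RV(\beta)$ if $\nu(uh)/\nu(h)\to u^\beta$ as $h\to0$, for each $u>0$. In that case $\nu(h)=h^{\beta+o(1)}$. The results quoted here are in Bingham, Goldie and Teugels (1989), section 1.5.

In the setting of section \ref{sec:rv}, Karamata's theorem gives $V(h)\sim2h\nu(h)/D$, so $V\in\RV(D)$. Hence $h\nu(h|u|)/V(h)\to\frac D2|u|^{D-1}$ for $u\ne0$, and the integrals over each $[-A,A]$ converge too. By Scheff\'e's lemma,
\begin{equation}\label{scheffe}
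\frac1{V(h)}\int\varphi(x/h)\,\mu(dx)\to\int\varphi\,d\Lambda
\end{equation}
for every bounded measurable $\varphi$ with compact support.

Let $\omega\in\RV(s)$ be positive and continuous on $(0,1]$, with $0<s<s'$. Potter's bounds, together with $\omega(h)h^{-s'}\to\infty$, give for all small $h$
\begin{equation}\label{potter}
\omega(x)\le2\omega(h)\max\{1,(x/h)^{s'}\},\qquad 0<x\le1 .
\end{equation}

\end{document}
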